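\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\title{Packet routing in $(2+o(1))\cdot(\textrm{congestion}+\textrm{dilation})$ steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Leighton, Maggs and Rao, packets on given paths with congestion $C$ and dilation $D$ can be delivered in $O(C+D)$ steps. The best constant was known to lie between $1.00001$ and $6.73$. We show that $(1+o(1))(\sqrt C+\sqrt D)^2\le(2+o(1))(C+D)$ steps always suffice, and that $(\frac65-o(1))(C+D)$ steps may be necessary.

We also find the second-order term when the ratio of $C$ and $D$ is a large constant. If $D$ dominates, this term is $2\sqrt{CD}$, and the coefficient $2$ is exact. If $C$ dominates, it has order $C^{1/3}D^{2/3}$, up to a factor $\log(C/D)$. Finally, the $O(C+D)$ bound extends to preemptive acyclic job shops with arbitrary processing times.
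\end{abstract}

\section{Introduction}

In \emph{store-and-forward routing} we are given a directed graph and, for each packet $i$, a path $P_i$ that it must follow. Crossing an edge takes one step, an edge carries one packet per step, and packets may wait at nodes. The \emph{makespan} of a schedule is the time of the last arrival. As in \cite{Rot13}, loops, parallel edges and repeated nodes are allowed, but no path repeats an edge. The \emph{congestion} is the largest number of paths through one edge, and the \emph{dilation} is the length of a longest path. Let $T(C,D)$ be the largest optimum makespan among all instances with congestion at most $C$ and dilation at most $D$.

Leighton, Maggs and Rao \cite{LMR94} proved $T(C,D)=O(C+D)$. The constant was lowered to $39$ by Scheideler \cite{Sch98}, to $24$ by Peis and Wiese \cite{PW11}, and to $6.73$ by Harris and Srinivasan \cite{HS19}. Rothvo\ss{} \cite{Rot13} simplified the proof and showed that the constant is at least $1.00001$. We know of no later improvement on either side.

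Our main result (Theorem~\ref{thm:main}) is that, as $C+D\to\infty$,
\[
T(C,D)\le(1+o(1))\big(\sqrt C+\sqrt D\big)^2\le(2+o(1))(C+D),
\]
regardless of the size of the network. The earlier proofs make the load per step bounded and then stretch time. We instead let the packets follow a queueing network in equilibrium, and use the Local Lemma to control those that fall behind. In the other direction, a small explicit network shows that the constant is at least $6/5$ (Theorem~\ref{thm:65}).

One would like to know the whole function
\[
\tau(x):=\limsup_{C\to\infty}\frac{T(C,\lfloor xC\rfloor)}{C},
\]
and it is tempting to guess that our bound $\tau(x)\le(1+\sqrt x)^2$ is an equality. The guess gives the correct second-order term at one end of the range, and is false at the other. Theorems~\ref{thm:main}, \ref{thm:heavy}, \ref{thm:long} and~\ref{thm:heavylower} yield
\[
\tau(x)=x+(2+o(1))\sqrt x\quad(x\to\infty),\qquad\qquad \tau(x)=1+x^{2/3+o(1)}\quad(x\to0).
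\]
We do not determine $\tau$ in between, so the optimal constant remains open within $[6/5,2]$. Our upper bounds are existence results, and we do not bound the buffer sizes.

\subsection{Related Work}

Packet routing is the unit-time case of \emph{acyclic job shop scheduling}. Here a job is a sequence of operations on distinct machines, $C$ is the largest total processing time on a machine, and $D$ is the largest total processing time of a job. Without preemption, no $O(C+D)$ bound holds \cite{FS02}. With preemption, Feige and Scheideler \cite{FS02} obtained $O(C+D\log\log p_{\max})$, where $p_{\max}$ is the longest processing time, and \cite{Rot13} raises the possibility of $O(C+D)$. We prove this in Theorem~\ref{thm:shop}. Our methods do not cover jobs that revisit machines, for which see \cite{BKS06}. Schedules of length $(1+o(1))C$ for $C\gg D$ appear in \cite{Sch98}.

We borrow several ideas. The product-form equilibrium of processor-sharing networks is classical \cite{BCMP75,Kel79}, and so is its representation by Gamma integrals \cite{MM82}. Shah and Xie \cite{SX17} emulate a product-form network in discrete time to bound \emph{expected} packet delays; our task is to bound the delay of every packet. The Feynman--Kac estimate in Lemma~\ref{lem:frame} is a standard tool for particle systems \cite{KL99}. Section~\ref{sec:komlos} uses a hierarchy of delays as in \cite{LMR94,Rot13}, but chooses them with the recent proof of the Koml\'os conjecture \cite{GFL26,KL26}. For another use of discrepancy in scheduling see \cite{BRS22}. Two of our lower bounds follow \cite{Rot13} in taking a union bound over schedules in a random instance.

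\subsection{Organisation}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} proves the main bound. Section~\ref{sec:komlos} treats job shops and heavy congestion, and Section~\ref{sec:lower} contains the lower bounds. Notation is local to each section, and within Section~\ref{sec:lower} to each subsection.

\section{Preliminaries}\label{sec:prelim}

Time steps and the edges of each path are indexed from $0$. If a packet crosses its edge of index $j$ in step $j+\lambda$, then $\lambda$ is its \emph{delay} at that edge. Delays are nonnegative and nondecreasing along a path.

Besides the Chernoff and bounded differences inequalities, we use the following four results.

\begin{lemma}[Local Lemma, see \cite{AS}]\label{lem:LLL}
Consider finitely many events determined by independent variables, and write $A\sim A'$ if two distinct events share a variable. If weights $x(A)\in[0,1)$ satisfy $\Pr[A]\le x(A)\prod_{A'\sim A}(1-x(A'))$ for all $A$, then with positive probability no event occurs.
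\end{lemma}

\begin{lemma}[from Talagrand's inequality, see {\cite[Chapter 10]{MR02}}]\label{lem:tal}
Let $Y\ge0$ be an integer-valued function of independent variables. Suppose that each variable affects $Y$ by at most $1$, and that $Y\ge y$ can always be certified by $2y$ variables. Then for fixed $\eps>0$ and large $t$ we have $\Pr[Y<(1-\eps)\E Y-t]\le e^{-\Omega(t)}$.
\end{lemma}

\begin{lemma}[Guo, Fang and Lu \cite{GFL26}]\label{lem:komlos}
Finitely many vectors of Euclidean norm at most $1$ can be signed so that their sum has maximum norm at most $3\sqrt{2\pi}$.
\end{lemma}

\begin{lemma}[Horn \cite{Hor74}]\label{lem:horn}
Tasks with time windows can be scheduled preemptively on one machine if, for every interval $I$, the tasks with window inside $I$ have total size at most $|I|$. For unit tasks and integral windows, it suffices to check integral intervals, and each task can be given one whole step.
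\end{lemma}

In a \emph{preemptive} routing schedule, time is continuous and each edge may divide its unit rate among the packets waiting for it. A packet has crossed an edge once it has received one unit of service there.

\begin{lemma}\label{lem:round}
A preemptive schedule of length $T$ yields an ordinary schedule of length at most $T$.
\end{lemma}
\begin{proof}
Suppose a packet arrives at an edge at time $a$ and has crossed it at time $d\ge a+1$. Give this crossing the window $[\lfloor a\rfloor,\lfloor d\rfloor]$. Along a path these windows are ordered and do not overlap. The crossings of one edge with window inside $[t,t']$ were all served from time $t$ on and finished strictly before $t'+1$. So there are at most $t'-t$ of them, and Lemma~\ref{lem:horn} applies.
\end{proof}

\section{$(2+o(1))\cdot(\textrm{congestion}+\textrm{dilation})$ routing}\label{sec:main}

\begin{theorem}\label{thm:main}
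As $C+D\to\infty$, we have $T(C,D)\le(1+o(1))(\sqrt C+\sqrt D)^2$.
\end{theorem}

Here is where the formula comes from. Move each packet back by a random distance of at most $A$, so that about $C/A$ packets sit at each edge. In a processor-sharing network in equilibrium, packets then travel at mean speed $1/(1+C/A)$. They need time $(A+D)(1+C/A)$, which equals $(\sqrt C+\sqrt D)^2$ for $A=\sqrt{CD}$.

Fix a small $\eps>0$ with $Q:=1/\eps$ integral, and let $N:=C+D\to\infty$. Since $T$ is monotone, we may assume $C,D\ge\eps N/2$ at the cost of a factor $1+O(\sqrt\eps)$. Hidden constants may depend on $\eps$, except in $O(\eps)$ and $O(\sqrt\eps)$. Set
\[
A:=\lceil\sqrt{CD}\rceil,\qquad \mu:=\frac CA+3\eps,\qquad b:=\frac{1-2\eps}{1+\mu},
\]
\[
m:=\lceil\log^2N\rceil,\qquad h:=m^4,\qquad w:=2Qh,\qquad t^*:=\frac{(1+10\eps)h}{b}.
\]
The letter $p$ denotes a quantity $e^{-\Omega(m)}\ge e^{-m}$, which we enlarge finitely often. Note that $p=N^{-\omega(1)}$. By Lemma~\ref{lem:round} it suffices to construct a preemptive schedule.

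Extend each path to all integer indices by private dummy edges. A packet has \emph{reached} $y\in\mathbb R$ if it has crossed all its edges of index less than $y$. Initially, every packet has reached $0$.

Each packet will have an integer \emph{offset} $a_i$. Its \emph{window} consists of its edges with indices $a_i,\dots,a_i+w-1$. A family of offsets is \emph{$\nu$-spread} if, after adding any common integer to them, every edge lies in at most $\nu w$ windows.

\begin{lemma}\label{lem:spread}
Let $C',A'\le N$ be positive integers with $C'/A'=O(1)$. Given packets with congestion at most $C'$ and arbitrary offsets, one can decrease each offset by less than $A'$ so that the offsets become $(C'/A'+\eps)$-spread.
\end{lemma}
\begin{proof}
Choose the decrements independently and uniformly. For a real edge and a common shift, the number of windows containing the edge is a sum of independent indicators with mean at most $C'w/A'$. It exceeds this bound by $\eps w$ with probability $e^{-\Omega(w)}$. Each such event involves at most $C'$ packets, and each packet can affect at most $D(A'+w)$ events. Now apply Lemma~\ref{lem:LLL}.
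\end{proof}

\subsection{A single frame}

Fix $\mu$-spread offsets. Two packets are \emph{neighbours} if their windows share an edge. This graph has maximum degree at most $\Delta:=\lceil\mu w^2\rceil$. We describe a random process of duration $t^*$, called a \emph{frame}.

Each packet $i$ owns a \emph{token}. We divide each edge of the window into $m$ phases, and the token runs cyclically through the resulting $mw$ states. For a configuration $x=(x_i)$ of tokens, let $n_e$ be the number of tokens on edge $e$. The edge serves each of them at rate $1/n_e$.

To start the tokens, draw independently a uniform $u_i\in[0,w)$ and an exponential $\zeta_i$ of mean $1$ for each packet, and an exponential $z_e$ of mean $1/b$ for each edge. Let $Z_i$ be the sum of the $z_e$ over the window of $i$, and put
\[
s_i:=\zeta_i/Z_i,\qquad \beta_e:=b+\sum_{i:\ e\text{ in the window of }i}s_i .
\]
Lay out the states of token $i$ in order on $[0,w)$, giving length $wz_e/(mZ_i)$ to each phase of $e$. The token starts in the state that contains $u_i$.

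Packet $i$ is \emph{frozen} if its window contains an edge with $\beta_e>1-\eps$. Its token then never moves. Any other token, while on edge $e$, jumps to its next state at rate $mr_i$, where $r_i:=\beta_e/n_e\le1$.

The point of this sampling rule is that it is local and yet produces an exact equilibrium.

\begin{lemma}\label{lem:eq}
Given $s=(s_i)$, the initial configuration has law $\pi(x)\propto\prod_en_e!\,\beta_e^{-n_e}$. This law is invariant under the moves of each single token. Moreover $\E[z_e\mid s,x]=(n_e+1)/\beta_e$.
\end{lemma}
\begin{proof}
Let $e(x_i)$ be the edge of state $x_i$. The joint density of $(z,s,x)$ is
\[
\prod_e be^{-bz_e}\prod_iZ_ie^{-s_iZ_i}\frac{z_{e(x_i)}}{mZ_i}\ \propto\ \prod_ez_e^{n_e}e^{-\beta_ez_e}.
\]
Integrating over $z$ gives $\pi$ and the conditional mean. The product $\pi(x)r_i(x)$ does not depend on $x_i$. Hence the probability flow is constant around the cycle of token $i$, which proves invariance.
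\end{proof}

Call packet $i$ \emph{safe} if $u_i\le w-2h$, and put $y_i:=a_i+u_i+\eps h$. A safe packet \emph{succeeds} if its token traverses, in order, all edges with index in $[y_i,y_i+h)$ and receives at least one unit of service on each. Otherwise it \emph{fails}. Unsafe packets do neither. A successful packet that has reached $y_i$ can reach $y_i+h$ during the frame, using only the service given to its token.

\begin{lemma}\label{lem:frame}
If the packets of a set $S$ have pairwise distance at least $4$ in the neighbour graph, then all of them fail with probability at most $p^{|S|}$.
\end{lemma}
\begin{proof}
Realize the process with independent unit exponentials $\xi_{i,1},\xi_{i,2},\dots$, so that an unfrozen token $i$ makes its $k$th jump when $\int mr_i\,dt$ reaches $\xi_{i,1}+\dots+\xi_{i,k}$.

Cut each window into \emph{cells} of $m$ consecutive edges. A cell $\Gamma$ is \emph{crowded} if $\sum_{e\in\Gamma}(n_e+1)/\beta_e>(1+\eps)m/b$. Let $c_i(x)$ be the $\pi$-mean of $r_i$, given the other tokens and the cell $\Gamma$ of token $i$. Under this conditioning, the law of $x_i$ is proportional to $1/r_i$. Hence
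\[
c_i=m\Big/\sum_{e\in\Gamma}\frac{n'_e+1}{\beta_e},
\]
where $n_e'\le n_e$ counts the other tokens. In particular, $c_i\ge b/(1+\eps)$ unless $\Gamma$ is crowded.

Consider four events for packet $i$.
\begin{enumerate}
\item It is frozen, or some value of $u_i$ would start its token at an index that differs from $a_i+u_i$ by at least $\eps h$.
\item Some $m$ consecutive terms among $\xi_{i,1},\dots,\xi_{i,mw}$ have a sum outside $[(1-\eps)m,(1+\eps)m]$.
\item Its window contains a crowded cell during more than an $\eps$-fraction of the frame.
\item It is not frozen and $\int_0^{t^*}(c_i-r_i)\,dt>\eps bt^*$.
\end{enumerate}
Suppose that $i$ is safe and none of them occurs. Then
\[
\int_0^{t^*}r_i\,dt\ge(1-3\eps)bt^*\ge(1+\eps)(1+3\eps)h,
\]
so the token makes at least $m\lfloor(1+3\eps)h\rfloor$ jumps. It starts at an index in $(y_i-2\eps h,y_i)$, and $y_i+h<a_i+w$. Thus it traverses all the required edges. On each it receives service at least $(1-\eps)m/(m\beta_e)\ge1$, so $i$ succeeds.

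If all of $S$ fails, then one of the four events occurs for at least a quarter of $S$. It is therefore enough to show, for each event separately, that it occurs for all of $S$ with probability at most $p^{|S|}$.

\emph{Events 1 and 2.} Let $\delta>0$ be a small constant depending on $\eps$. By Chernoff bounds, the following hold except with probability $p$:
\begin{itemize}
\item all prefix sums of $z$ in the windows of $i$ and its neighbours are within $\delta w/b$ of their means;
\item for each edge in the window of $i$, the $\zeta_j$ of the windows containing it sum to at most $(1+\delta)\mu w$.
\end{itemize}
In that case $\beta_e\le b(1+\mu)\frac{1+\delta}{1-\delta}\le1-\eps$ throughout the window, and the start index is within $O(\delta w)+1<\eps h$ of $a_i+u_i$. So Event~1 has probability at most $p$, and so does Event~2. For different packets of $S$, these events depend on disjoint sets of variables.

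\emph{Event 3.} Suppose that $k$ given edge-disjoint cells are crowded at time $0$. By Lemma~\ref{lem:eq}, the sum of their $z_e$ then has conditional mean above $(1+\eps)km/b$. By Jensen's inequality, the Chernoff bound for this sum also applies to its conditional mean. So the probability is $e^{-\Omega(km)}$, and by stationarity the same holds at every time.

A union bound over cells gives $q=e^{-\Omega(m)}$ such that, at a given time, all packets of a given $S'\subseteq S$ have a crowded cell with probability at most $q^{|S'|}$. Let $Y_t$ count the packets of $S$ with a crowded cell at time $t$. Summing over $S'$ gives $\E q^{-Y_t}\le2^{|S|}$. By convexity, the same bound holds with $Y_t$ replaced by its time average. This average exceeds $\eps|S|$ with probability at most $(2q^\eps)^{|S|}$.

\emph{Event 4.} Condition on a value of $s$ for which no packet of $S$ is frozen. For an unfrozen $i$, let $\mathcal E_i(f):=\frac12\E_\pi[mr_i(f(x')-f(x))^2]$, where $x'$ arises from $x$ by a jump of token $i$. We claim that for all $f\ge0$ and $\lambda>0$,
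\begin{equation}\label{eq:local}
\lambda\,\E_\pi[(c_i-r_i)f^2]-\mathcal E_i(f)\le2\lambda^2m^3\,\E_\pi f^2 .
\end{equation}
To see this, condition on the other tokens and on the cell of $i$. Let $\nu$ be the resulting law on $m^2$ states, and let $\omega:=\max f-\min f$ over these states. Each state has $\nu r_i=c_i/m^2$. By Cauchy--Schwarz, the jumps inside the cell contribute at least $c_i\omega^2/(2m^3)$ to $\mathcal E_i$. Since $c_i-r_i$ has mean zero and is at most $c_i$,
\[
\E_\nu[(c_i-r_i)f^2]=\E_\nu[(c_i-r_i)(f^2-\min f^2)]\le2c_i\omega\sqrt{\E_\nu f^2}.
\]
Maximizing over $\omega$ and using $c_i\le1$ proves \eqref{eq:local}.

Let $V:=\sum_{i\in S}(c_i-r_i)$ and $f_t(x):=\E_x\exp(\lambda\int_0^tV)$. Then $\partial_tf_t=(\mathcal L+\lambda V)f_t$, where $\mathcal L$ is the generator. By Lemma~\ref{lem:eq}, $\E_\pi[f\mathcal Lf]=-\sum_i\mathcal E_i(f)$, summed over the unfrozen packets. So \eqref{eq:local} gives
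\[
\tfrac12\,\partial_t\,\E_\pi f_t^2\le2\lambda^2m^3|S|\,\E_\pi f_t^2,\qquad\text{and hence}\qquad \E_\pi f_{t^*}\le e^{2\lambda^2m^3|S|t^*}.
\]
With $\lambda:=\eps b/(4m^3)$, Markov's inequality shows that $\int_0^{t^*}V>\eps bt^*|S|$ has probability at most $\exp(-\eps^2b^2t^*|S|/(8m^3))=e^{-\Omega(m|S|)}$.
\end{proof}

From now on we use a different realization of the same process. Each packet has a Poisson clock of rate $m$ whose ticks carry uniform marks in $[0,1]$. An unfrozen token jumps at a tick if the mark is at most $r_i$.

An \emph{$R$-chain to $i$} is a sequence of $R$ ticks at increasing times, belonging to packets $i_1,\dots,i_R$, such that consecutive terms of $i_1,\dots,i_R,i$ are equal or neighbours. Such a chain exists with probability at most $((\Delta+1)mt^*)^R/R!$. If there is none, then tracing the ticks backwards shows that the failure of $i$ is determined by the variables of packets within distance $R+2$. Here $z_e$ counts as a variable of every packet whose window contains $e$.

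\subsection{Blocks and epochs}

Call packet $i$ \emph{on time} if it has reached $a_i+2w$. A \emph{block} consists of $Q$ legs with $2Q$ frames each. Draw the $u_i$ once for the whole block. In frame $k$ of leg $j$, both counted from $0$, use
\[
\text{the offsets}\quad a_i+j(w-2h)+kh\qquad\text{and the values}\quad u_{ij}:=(u_i+2hj)\bmod w .
\]
All other variables are fresh in each frame. Every single frame has the law studied above.

Consider a packet that starts the block on time and never fails. By induction, it has reached $a_i+j(w-2h)+u_{ij}+\eps h$ at the start of leg $j$. Indeed, if it is safe in leg $j$, then it advances by $2Qh=w$. If it is unsafe, then $u_{i,j+1}=u_{ij}+2h-w$ and no progress is required. At the end of the block it has therefore reached $a_i+(Q-1)w$. In other words, it is on time for the new offset $a_i+\ell$, where $\ell:=(Q-3)w$. The block takes time
\begin{equation}\label{eq:speed}
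2Q^2t^*=(1+O(\eps))\,(1+C/A)\,\ell .
\end{equation}

An \emph{epoch} is a sequence of independent blocks, with all offsets increased by $\ell$ between blocks. It will contain at most $N$ frames. A packet \emph{fails in the epoch} if it fails in one of its frames, which has probability at most $p$. Such a packet simply stays put, while its token continues.

\begin{lemma}\label{lem:mgf}
There is $\Lambda=m^{O(1)}$ such that, for every set $S$, the number $Y$ of its packets that fail in an epoch satisfies $\E e^{Y/\Lambda}\le e^{p|S|}$.
\end{lemma}
\begin{proof}
In each frame, colour the packets with $(\Delta+1)^3$ colours so that packets of equal colour have distance at least $4$. By Lemma~\ref{lem:frame}, the number $Y'$ of failures within $S$ for one frame and one colour satisfies
\[
\E e^{Y'}\le\sum_{S'\subseteq S}((e-1)p)^{|S'|}\le e^{2p|S|}.
\]
A block has $\Lambda:=2Q^2(\Delta+1)^3$ pairs of a frame and a colour. By convexity, the number $Y''$ of failures within $S$ in one block satisfies $\E e^{Y''/\Lambda}\le e^{2p|S|}$. Multiply over the at most $N$ independent blocks and enlarge $p$.
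\end{proof}

\subsection{Bringing every packet home}

A failure is unlikely, but it depends on too many other failures for the Local Lemma to exclude them all. We therefore tolerate failures and protect only those packets that have failed often. These will be very sparse.

Let $R:=(\Delta+1)^4\lceil mt^*\rceil$. Let $B(i)$ be the ball of radius $2R+5$ around $i$ in the graph that joins packets whose paths share an edge. Choose $d=N^{O(R)}$ with $d\ge N$ and $d\ge|B(i)|$ for all $i$. Put $J:=\lceil\log_2d\rceil$ and $G:=mJ$. Both are $m^{O(1)}$. Each epoch will consist of $L/\ell$ blocks, where $L$ is the least multiple of $\ell$ with $L\ge N/G$. There will be at most $2G$ epochs. At any moment, let $F_j$ be the set of packets that have failed in at least $j$ epochs so far.

\begin{lemma}\label{lem:epoch}
There is $k=m^{O(1)}$ with the following property. Suppose that the offsets are $\mu$-spread and that $|F_J\cap B(i)|\le4Gk+1$ for all $i$. Then the next epoch has an outcome in which
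\begin{enumerate}
\item[(a)] no packet of $F_J$ fails, and
\item[(b)] at most $\sqrt p\,|S|+k$ packets of $S$ fail, whenever $S$ is one of the sets $F_j\cap B(i)$ with $0\le j<J$, or the set of all packets using some edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H_i$ be the event that some frame has an $R$-chain to $i$. Let $X_i$ be the indicator that $i$ fails and $H_i$ does not occur. Both are determined by the variables of packets that are within distance $R+2$ of $i$ in some frame. Say that two packets \emph{interact} if these sets of variables meet. Then $i$ interacts with at most $I:=N^2(\Delta+1)^{2R+5}$ packets, all of which lie in $B(i)$. By the choice of $R$,
\[
\Pr[H_i]\le N\big(e/(\Delta+1)^3\big)^R\le p/(2I).
\]

We apply Lemma~\ref{lem:LLL} to three kinds of events:
\begin{itemize}
\item $H_i$ for each $i$, with weight $p/I$;
\item $X_i=1$ for each $i\in F_J$, with weight $2p$;
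\item $\sum_{i\in S}X_i>\sqrt p\,|S|+k$ for each $S$ in (b), with weight $1/d'$.
\end{itemize}
Here $d':=10\,dI(Jd+D)=N^{O(R)}$ and $k:=\lceil\Lambda\ln(2d')\rceil=m^{O(1)}$.

Each set in (b) has at most $d$ members, and each packet lies in at most $Jd+D$ of these sets. So every event is adjacent to at most $d'/10$ events of the third kind. The events of the first two kinds that belong to packets interacting with a given $i$ have total weight at most $p+2p(4Gk+1)=pm^{O(1)}$. Thus, for an event concerning a set $S$ of packets, the product in Lemma~\ref{lem:LLL} is at least $0.9\exp(-pm^{O(1)}|S|)$.

For $|S|=1$ this exceeds $1/2$, which settles the first two kinds. By Lemma~\ref{lem:mgf}, an event of the third kind has probability at most
\[
\frac1{2d'}\exp\big(-(\sqrt p/\Lambda-p)|S|\big).
\]
This is small enough, because $\sqrt p\,m^{O(1)}\to0$. Once no $H_i$ occurs, $X_i$ indicates exactly the failure of $i$.
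\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with all offsets equal to $-2w$, and apply Lemma~\ref{lem:spread} with $C'=C$ and $A'=A$. All packets are now on time. We run epochs whose outcomes are chosen by Lemma~\ref{lem:epoch}. After each epoch, a packet that has not failed in it increases its offset by $L$, and a packet that has failed keeps its old offset. We then apply Lemma~\ref{lem:spread} to the packets of $F_1$, with $C':=2G(k+1)$ and $A':=QC'$. All packets remain on time.

We check the hypotheses by induction over the first $2G$ epochs. By (b), each edge is used by at most $2G(\sqrt p\,C+k)\le C'$ packets of $F_1$. So the offsets of $F_1$ become $2\eps$-spread. All other offsets have moved in parallel and are still $(C/A+\eps)$-spread. Together they are $\mu$-spread. Again by (b), for $j<J$ we have at all times
\[
|F_{j+1}\cap B(i)|\le2G\big(\sqrt p\,|F_j\cap B(i)|+k\big)\le\tfrac12|F_j\cap B(i)|+2Gk .
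\]
Hence $|F_J\cap B(i)|\le2^{-J}d+4Gk\le4Gk+1$, as required.

By (a), no packet fails in more than $J$ epochs. After $g\le2G$ epochs, every packet has therefore reached $gL-A-JL-gA'=gL-A-o(N)$. So all packets have arrived for some $g$ with $gL=A+D+o(N)$. Since $A+D\le1.5N+1$, this $g$ is indeed at most $2G$. By \eqref{eq:speed}, the total time is
\[
(1+O(\eps))(1+C/A)(A+D)=(1+O(\eps))(\sqrt C+\sqrt D)^2 .\qedhere
\]
\end{proof}

\section{Long operations and heavy congestion}\label{sec:komlos}

In this section we choose delays one binary digit at a time. For intervals $J$ and $I$, write $J[I]:=|J\cap I|/|J|$.

\begin{lemma}\label{lem:half}
Consider finitely many items $o$, each with a label, a weight $u_o\ge0$ and an interval $J_o$ of length $2s$. The items are partitioned into groups. Within a group, the labels are distinct and $\sum u_o^2\le1$. Then one can replace each $J_o$ by its left or right half $J_o'$, taking the same side throughout a group, so that for every label $e$ and every interval $I$,
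\[
\Big|\sum_{o\text{ with label }e}u_o\big(J'_o[I]-J_o[I]\big)\Big|=O\big(\min\{1,(|I|/s)^{0.9}\}\big).
\]
\end{lemma}
\begin{proof}
Rescale so that $s=1$. Let $\varphi_o$ equal $u_o/2$ on the right half of $J_o$, $-u_o/2$ on the left half, and $0$ elsewhere. The sum in question is $\int_If_e$, where $f_e=\sum\pm\varphi_o$.

For $j\ge0$, let $\varphi^j$ denote the function obtained by averaging $\varphi$ over each dyadic interval of length $2^{-j}$, and put $\varphi^{-1}:=0$. Then $\varphi_o^j-\varphi_o^{j-1}$ is bounded by $u_o$ and vanishes on all but $O(1)$ of these intervals. Associate with $o$ the vector that lists the values of $2^{-j/10}(\varphi_o^j-\varphi_o^{j-1})$ for all $j$, together with $\int_{-\infty}^k\varphi_o$ for all integers $k$. Its norm is $O(u_o)$. Use separate coordinates for different labels. Then the vectors of a group add up to a vector of norm $O(1)$.

Lemma~\ref{lem:komlos}, which extends to countably many coordinates by compactness, gives signs for the groups such that all coordinates are $O(1)$. Then $|f_e^j|=O(2^{j/10})$. So the integral of $f_e$ is $O(2^{-0.9j})$ over a dyadic interval of length $2^{-j}$, and it is $O(1)$ between any two integers. Finally, $I$ decomposes into a possibly empty interval with integer endpoints and at most two dyadic intervals of each length up to $\min\{1,|I|\}$.
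\end{proof}

Both applications use the following scheme. Choose a range $M$ and finitely many \emph{scales} $s=M/2,M/4,\dots$. At each scale, cut every job into groups of consecutive operations, numbered from $0$. Let $k_s(o)$ be the number of the group of operation $o$, and let $b_s(o)\in\{0,1\}$ be a bit chosen for that group. Given base times $x_o$, define
\[
t_o:=x_o+\sum_ss\,\big(k_s(o)+b_s(o)\big).
\]
Whatever the bits are, $k_s+b_s$ is nondecreasing along a job, and hence so is $t_o-x_o$.

Let $J_s(o)$ be the interval of length $s$ whose left endpoint is $t_o$ with all bits of scales below $s$ set to zero. Then $t_o\in J_s(o)$, and the bit of scale $s$ selects $J_s(o)$ as one half of $J_{2s}(o)$. We choose the bits by Lemma~\ref{lem:half}, starting with the largest scale.

\begin{theorem}\label{thm:shop}
Every acyclic job shop instance has a preemptive schedule of length $O(C+D)$.
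\end{theorem}
\begin{proof}
Round the processing times $p_o$ up to powers of two. Let $M$ be the least power of two with $M\ge\max\{C,D\}$, and use all scales down to the smallest processing time. Let $x_o$ be the total length of the operations that precede $o$ in its job. The label of $o$ consists of its machine and $p_o$. At scale $s$, its weight is $(p_o/s)^{0.6}$ if $p_o\le s$, and $0$ otherwise.

Forming the groups greedily gives $k_s\le2\sum_{o:\,p_o\le s}(p_o/s)^{1.2}$, where the sum runs over one job. Hence $\sum_ssk_s=O(D)$. So the windows $[t_o,t_o+p_o)$ of a job are disjoint, correctly ordered and contained in $[0,O(M)]$.

Fix a machine and an interval $I$ with $|I|<M$, and let $\sigma$ be the largest power of two with $\sigma\le|I|$. An operation with window inside $I$ has $p_o\le\sigma$ and $J_\sigma(o)\subseteq I'$, where $I'$ is a fixed interval of length $4\sigma$. By Lemma~\ref{lem:half}, the total size of these operations is at most
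\[
\sum_{o:\,p_o\le\sigma}p_o\,J_\sigma(o)[I']\le\frac{4\sigma C}M+\sum_{p\le\sigma}\sum_{s\ge\sigma}O\Big(p\Big(\frac sp\Big)^{0.6}\Big(\frac\sigma s\Big)^{0.9}\Big)=O(\sigma),
\]
where $p$ and $s$ run over powers of two. For $|I|\ge M$, the total size is at most $C\le|I|$. Stretch time by a constant factor and apply Lemma~\ref{lem:horn} to each machine.
\end{proof}

\begin{theorem}\label{thm:heavy}
For all $C\ge D$, we have $T(C,D)\le C+O(C^{1/3}D^{2/3})$.
\end{theorem}
\begin{proof}
Let $K:=(C/D)^{1/3}$. By \cite{LMR94} we may assume that $K$ is large. The jobs are the packets, and the labels are the edges. Use all scales $s\ge1$. At scale $s$, form groups of $\ell_s$ consecutive edges, each of weight $\ell_s^{-1/2}$, where
\[
\ell_s:=\begin{cases}\lceil K^2(s/K^3)^{1/2}\rceil&\text{if }s\le K^3,\\ \lceil K^2(s/K^3)^{3/2}\rceil&\text{if }s>K^3.\end{cases}
\]
Then $\sum_ssk_s\le D\sum_ss/\ell_s=O(KD)$.

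Fix an edge and an interval $I$, and let $I'$ be $I$ extended by $2$ at each end. By Lemma~\ref{lem:half}, the number of crossings of this edge with $t_o\in I$ is at most
\[
\frac{C|I'|}M+\sum_sO\big(\sqrt{\ell_s}\,\min\{1,(|I'|/s)^{0.9}\}\big)\le\frac{C|I'|}M+c\Big(K+\frac{|I'|}{K^2}\Big)
\]
for an absolute constant $c$. Choose $M:=C/(1-c/K^2)=C+O(KD)$. The count is then at most $|I|+K'$, where $K':=cK+4$.

Let $x_o$ be $K'$ times the index of $o$ on its path, and give $o$ the window $[t_o,t_o+K']$. These windows are ordered along each path, satisfy the condition of Lemma~\ref{lem:horn}, and end by time $C+O(KD)$. Lemma~\ref{lem:round} completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{A $\frac65(C+D)$ lower bound}

\begin{theorem}\label{thm:65}
For even $C$, we have $T(C,4C-1)\ge6C-2$.
\end{theorem}
\begin{proof}
Take $D=4C-1$ consecutive layers, each consisting of two parallel edges, and four classes of $C/2$ packets. There are three ways to split the classes into two pairs. The layers use them in cyclic order, with one pair of classes on each edge. Then the congestion is $C$, and any two packets share an edge within any three consecutive layers.

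We claim that at most $j$ packets have delay less than $j$ in layer $2j$. This is clear for $j=0$. A packet with delay at most $j$ in layer $2j+2$ either had delay less than $j$ in layer $2j$, or has delay exactly $j$ in all of the layers $2j$, $2j+1$ and $2j+2$. Two packets of the second kind would collide, so the claim follows by induction.

For $j=2C-1$, we find that one of the $2C$ packets has delay at least $2C-1$ in the last layer.
\end{proof}

\subsection{Long paths}

\begin{theorem}\label{thm:long}
As $x\to\infty$, we have $\tau(x)\ge x+(2-o(1))\sqrt x$.
\end{theorem}

The idea is to build \emph{traps} that forbid two packets to have an even difference of delays, then an odd difference, and so on. The pair must wait once per round, although only half of the differences are forbidden in each round.

Fix a small $\eps>0$ with $K:=1/\eps$ integral, and put $r:=K^2$ and $k:=\binom K2$. In this subsection $o(1)$ refers to $x\to\infty$, while $C$ is large in terms of $x$ and $D=\lfloor xC\rfloor$. Constants may depend on $\eps$, except in $O(\eps)$. Set
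\[
m:=\lfloor x^{1/(10k+10)}\rfloor,\quad \Lambda:=m^2,\quad U:=\Lambda^{k+1},\quad R:=KU,\quad L:=rU+R,\quad Q:=\lceil x\rceil .
\]
All edges will be loops at a single node, so every sequence of distinct edges is a path.

\paragraph{The traps.}
There are $K$ \emph{classes}, and we number the pairs of classes by $p=1,\dots,k$. If pair $p$ consists of $a<b$, let $A_{a,p}:=\Lambda^p$ and $A_{b,p}:=\Lambda^p+1$. For every other class $c$, let $A_{c,p}:=(c+1)\Lambda^p$.

\begin{lemma}\label{lem:tiles}
There are $n_0=(1-o(1))U/m^k$ and integers $\theta_{a,j}$ such that, for each class $a$, the map
\[
y_a(j,g):=\theta_{a,j}+\sum_pA_{a,p}\,g_p\qquad\big(1\le j\le n_0,\ g\in\{0,\dots,m-1\}^k\big)
\]
is an injection into $[0,U)$. Moreover, for $a\ne b$ and fixed $j$, the map $g\mapsto y_b(j,g)-y_a(j,g)$ is injective.
\end{lemma}
\begin{proof}
Put $A_{a,k+1}:=U$ and $X_p:=\{\sum_{q\le p}A_{a,q}g_q\}$. We show by induction on $p$ that disjoint translates of $X_p$, each with $m^p$ elements, cover all but an $O(1/m)$-fraction of an interval of length $A_{a,p+1}$. For $p=0$ this is trivial. Repeating the packing for $p-1$ in $m$ consecutive intervals of length $A_{a,p}$ gives a packing by translates of $X_p$. Since $mA_{a,p}=O(A_{a,p+1}/m)$, copies of this packing nearly fill the longer interval. At the end, keep equally many translates for each class.

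In $y_b-y_a$, the coefficient of $g_p$ is $\pm1$ for the pair $p=\{a,b\}$. For $q\ne p$, the coefficient of $g_q$ has absolute value between $\Lambda^q-1$ and $(K+1)\Lambda^q$. If $g$ and $g'$ differ outside coordinate $p$, then the largest such coordinate outweighs all the others. If they differ only in coordinate $p$, their images are clearly distinct.
\end{proof}

Varying only $g_p$, where $p=\{a,b\}$, makes $y_b-y_a$ run through $m$ consecutive integers. We call such an interval a \emph{run} for $(a,b,j)$. Different runs for $(a,b,j)$ are disjoint, and all lie in $(-U,U)$.

A \emph{trap} is a pair $(j,\pi)$ with $\pi\in\{0,1\}$. It has one edge for each \emph{round} $\rho\in\{0,\dots,r-1\}$ and each $g$ with $\rho+\sum_pg_p\equiv\pi\pmod2$.

The instance has $N:=\lfloor(1-\eps)QC\rfloor$ packets and $F:=\lfloor(D-1)/L\rfloor$ \emph{phases}, numbered from $0$. Each phase has its own $Q$ copies of every trap. In phase $f$, each packet chooses a class $a$, a shift $t\in\{0,\dots,R-1\}$ and one copy of each trap, all uniformly and independently. It uses the edge $(\rho,g)$ of its copy of $(j,\pi)$ at index
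\[
fL+t+\rho U+y_a(j,g).
\]
These indices are distinct. The remaining indices below $D$ are filled with private edges. By the Chernoff bound, the congestion is at most $C$ with high probability.

Let $\lambda_i(f)$ be the delay of packet $i$ at index $fL$. Its \emph{waiting time} in phase $f$ is $\lambda_i(f+1)-\lambda_i(f)$.

\begin{lemma}\label{lem:trap}
Suppose that in phase $f$ the packets $i,i'$ choose classes $a\ne b$, shifts $t,t'$ and the same copy of a trap $(j,\pi)$. Suppose that $\lambda_i(f)+t-\lambda_{i'}(f)-t'$ lies in a run for $(a,b,j)$, at distance at least $r$ from its ends. Then their waiting times in this phase add up to at least $r-2$.
\end{lemma}
\begin{proof}
Assume the contrary. Both packets visit the edges of the trap that belong to this run in the same order, namely by $\rho$ and then by $g_p$. At each of these edges, let $\delta$ be the difference of their delays plus $t-t'$. Then $\delta$ stays inside the run. The edge $(\rho,g)$ forbids the value $\delta=y_b(j,g)-y_a(j,g)$, which would cause a collision. Each value in the run is forbidden once in every second round, and adjacent values are forbidden in rounds of opposite parity. Imagine this pattern continued beyond the last round.

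At the current edge, let $\nu(z)$ be the round in which the value $z$ is next forbidden, counting the current edge. It lies in $\{\rho,\rho+1,\rho+2\}$, so by parity $|\nu(z)-\nu(z+1)|=1$. Passing an edge changes $\nu$ only at the forbidden value, which is not $\delta$. Hence $\nu(\delta)$ grows by at most the total variation of $\delta$, and this is at most the total waiting time. But $\nu(\delta)\le1$ at the first edge and $\nu(\delta)\ge r-1$ at the last.
\end{proof}

\paragraph{From schedules to plans.}
Let $M:=(2-c_0\eps)\sqrt{CD}$ for a large absolute constant $c_0$. Put $B:=\eps\sqrt{CD}$ and $v:=(M+B)/F=\Theta(L/\sqrt x)$. Note that $vU=o(1)$ and $vQ\to\infty$. Suppose that some schedule has makespan at most $D+M$, so that all delays are at most $M$.

The quantity $vf-\lambda_i(f)$ starts at a value at most $0$, ends at a value at least $B$, and grows by at most $v$ per phase. Let $f_0$ be the last index at which it is at most $0$, and let $f_1$ be the first later index at which it is at least $B$. Call packet $i$ \emph{active} in the phases $f_0\le f<f_1$. An active packet has $\lambda_i(f)\in(vf-B,vf+v)$. Let $n_f$ be the number of active packets in phase $f$, and let $W$ be the total waiting time of all packets during their active phases. Then
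\begin{equation}\label{eq:gain}
v\sum_fn_f-W\ge NB .
\end{equation}

A \emph{plan} records the active phases and all $\lambda_i(f)$, rounded down to multiples of $\kappa:=\lfloor\sqrt m\rfloor$. We consider only plans in which the rounded delays are monotone, lie in $[0,M]$, and lie in $(vf-B-\kappa,vf+v)$ for active packets. Counting monotone sequences shows that there are at most $\exp(O(N(M/\kappa)\log x))=e^{o(NB)}$ plans.

Fix a plan. A \emph{hit} in phase $f$ consists of two active packets and a trap that satisfy the hypothesis of Lemma~\ref{lem:trap}, with rounded delays and with $r+\kappa$ in place of the distance $r$. Let $Y_f$ be the largest number of packet-disjoint hits in phase $f$, and let $Y:=\sum_fY_f$. Every schedule with this plan has $W\ge(r-2)Y$.

\begin{lemma}\label{lem:hits}
For a fixed plan, $(r-2)\,\E Y_f\ge(1+\eps)vn_f-(1+O(\eps))\dfrac{v^2QB}{4L}$.
\end{lemma}
\begin{proof}
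Cover the rounded delays of the active packets by at most $(1+\eps)B/L$ intervals of length $L$. Split the packets of each interval into bunches of size $\lceil2vQ\rceil$ and at most one smaller bunch.

Consider a bunch of $n$ packets, and put $R':=R-U$. Two of its packets whose rounded delays differ by $\delta$ form a hit with a given trap with probability at least
\[
(1-O(\eps))\,\frac{m^k}Q\cdot\frac{(R'-|\delta|)^+}{R^2}.
\]
Sum $(R'-|\delta|)^+$ over all ordered pairs in the bunch, including the diagonal. The result equals $\sum_z\eta(z)^2$, where $\eta(z)$ counts the packets with rounded delay in $(z-R',z]$. By Cauchy--Schwarz it is at least $(nR')^2/(L+R')$. There are $2n_0$ traps, so the expected number of hits in the bunch is at least
\[
(1-O(\eps))\frac{Un^2}{QL}-\frac{Un}{QR}.
\]

Condition on one hit. Any other hit that shares a packet with it requires a further, independent agreement of copies. So the expected number of such hits in the bunch is at most $4nn_0/Q=O(vU)=o(1)$. Hence a $(1-o(1))$-fraction of the expected hits share no packet with another hit in the bunch. Since $(r-2)U=(1-O(\eps))L$, the bunch contributes at least $(1-O(\eps))n^2/Q-o(vn)$ to $(r-2)\E Y_f$.

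For a full bunch this is at least $(1+\eps)vn$. For any bunch it is at least $(1+\eps)vn-(1+O(\eps))v^2Q/4$, by completing the square. Now sum over all bunches.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Treat the choices of one packet in one phase as a single variable. By Lemma~\ref{lem:tal}, a fixed plan satisfies $Y\ge(1-\eps/2)\E Y-\eps NB/r$, except with probability $e^{-\Omega(NB)}$. So some instance of congestion at most $C$ satisfies this inequality for all plans. For that instance, \eqref{eq:gain} and Lemma~\ref{lem:hits} give
\[
NB\le(1+O(\eps))\frac{Fv^2QB}{4L}+\eps NB .
\]
This rearranges to $(M+B)^2\ge(4-O(\eps))\,CFL=(4-O(\eps))\,CD$, a contradiction when $c_0$ is large. Hence $T(C,D)>D+M$. Finally, let $\eps\to0$.
\end{proof}

\subsection{Heavy congestion}

\begin{theorem}\label{thm:heavylower}
As $x\to0$, we have $\tau(x)\ge1+\Omega\big(x^{2/3}/\log(1/x)\big)$.
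\end{theorem}
\begin{proof}
Let $K$ be a large integer and let $J\to\infty$. Put $s:=K^3$, $C:=sJ$, $D:=3J$ and $W:=\lfloor cKJ/\log K\rfloor$, where $c>0$ is a small absolute constant. We show that $T(C,D)>C+W$. The theorem then follows by monotonicity, taking the least $K$ with $3/K^3\le x$.

\emph{The instance.} The network has $3J$ layers of parallel edges. There are $C$ \emph{special} packets and $K$ \emph{bundles}, each with $C-C/K-J$ packets. In layer $3j$, the special packets share one edge and each bundle has an edge of its own. Layers $3j+1$ and $3j+2$ have $K$ edges each, and bundle $q$ uses edge $q$. In these two layers, special packet $i$ uses independent uniformly random edges $\alpha_{ij}$ and $\beta_{ij}$. With high probability, every edge in these layers carries between $C-2J$ and $C$ packets.

Suppose that there is a schedule of length $C+W$. On each of these edges, the delays are distinct and fill all but at most $2W$ of the values in $[0,C+W)$. Comparing the sums of delays in layers $1$ and $3J-1$ shows that the total waiting time between them is at most $4KWC$.

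Let $\lambda_{ij}$ be the delay of special packet $i$ in layer $3j$. The array $\lambda$ has entries in $[0,C+W)$, which are nondecreasing in $j$ and distinct for each fixed $j$. By the same comparison, its total increase $\sum_i(\lambda_{i,J-1}-\lambda_{i0})$ is at most $2WC$. Call arrays with these properties \emph{admissible}.

For $w\in\mathbb Z$, let $\psi_w(t):=(1-|t-ws|/s)^+$. Only $O(J)$ values of $w$ matter. We have $\sum_w\psi_w=1$ and $\sum_w|\psi_w(t)-\psi_w(t')|\le2|t-t'|/s$. Define
\[
Z_{qwj}(\lambda):=\sum_i\big(\mathbf 1[\alpha_{ij}=q]-\mathbf 1[\beta_{ij}=q]\big)\psi_w(\lambda_{ij}),\qquad \Xi(\lambda):=\sum_{q,w,j}|Z_{qwj}(\lambda)| .
\]

\emph{A schedule makes $\Xi$ small.} Sum $\psi_w$ over the delays of all packets on edge $q$ of layer $3j+1$, and subtract the same sum for layer $3j+2$. Both edges are nearly full, so the absolute values of these differences add up to at most $4W$ over all $w$. Now replace each delay of a special packet by $\lambda_{ij}$, and each delay of a bundle packet by its delay in layer $3j+1$. The bundle terms cancel, and $Z_{qwj}$ remains. Over all $q,w,j$, the replacement costs at most $4/s$ times the waiting times bounded above. Therefore
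\[
\Xi(\lambda)\le4WKJ+\frac4s\cdot6KWC=28KWJ\le28cK^2J^2 .
\]
For small $c$, this contradicts the following claim.

\begin{claim*}
With high probability, all admissible $\lambda$ satisfy $\Xi(\lambda)=\Omega(K^2J^2)$, with an implied constant independent of $c$.
\end{claim*}

For a power of two $\delta\le s$, let $\lambda^\delta$ be $\lambda$ rounded down to multiples of $\delta$. It is determined by its initial values and the positions of at most $3WC/\delta$ increments. So the number of possible arrays $\lambda^\delta$ is at most
\begin{equation}\label{eq:net}
\exp\big(O((WC/\delta)\log K)\big)=\exp\big(O(c)\,KJ^2s/\delta\big).
\end{equation}
Let $\delta_0$ be a power of two in $[\eta s/2,\eta s]$, where $\eta$ is a small constant.

Fix $\lambda^{\delta_0}$. Each $Z_{qwj}(\lambda^{\delta_0})$ is a sum of $O(s)$ independent symmetric terms, and its variance $V$ is $O(s/K)=O(K^2)$. For fixed $q$ and $j$, these variances add up to at least $C/(2K)=K^2J/2$. If $V\ge1$, then $\E Z^4\le4V^2$, and H\"older's inequality gives $\E|Z|\ge\sqrt V/2$. The variances below $1$ add up to only $O(J)$. Hence $\E\,\Xi(\lambda^{\delta_0})=\Omega(K^2J^2)$.

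Each of the $CJ$ pairs $(\alpha_{ij},\beta_{ij})$ affects $\Xi$ by at most $4$. By the bounded differences inequality, $\Xi(\lambda^{\delta_0})$ is at least half its mean, except with probability $e^{-\Omega(KJ^2)}$. If $c$ is small in terms of $\eta$, then by \eqref{eq:net} this holds for all $\lambda^{\delta_0}$ simultaneously.

For $\delta<\delta_0$, let $\Xi_\delta:=\sum_{q,w,j}|Z_{qwj}(\lambda^\delta)-Z_{qwj}(\lambda^{2\delta})|$. All coefficients are now at most $\delta/s$. So $\E\,\Xi_\delta=O(\delta/s)K^2J^2$, and each pair affects $\Xi_\delta$ by $O(\delta/s)$. Thus $\Xi_\delta$ exceeds its mean by $\sqrt{\delta/s}\,K^2J^2$ with probability $e^{-\Omega(KJ^2s/\delta)}$. By \eqref{eq:net}, with high probability this happens for no $\delta$ and no $\lambda^\delta$. Since $\lambda^1=\lambda$, we conclude that
\[
\Xi(\lambda)\ge\Xi(\lambda^{\delta_0})-\sum_{\delta<\delta_0}\Xi_\delta\ge\big(\Omega(1)-O(\sqrt\eta)\big)K^2J^2 .
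\]
Choosing first $\eta$ and then $c$ small proves the claim and the theorem.
\end{proof}

\begin{thebibliography}{BCMP75}
\bibitem[AS08]{AS} N.~Alon and J.~Spencer. \emph{The Probabilistic Method}. Wiley, third edition, 2008.
\bibitem[BCMP75]{BCMP75} F.~Baskett, K.~M. Chandy, R.~Muntz and F.~Palacios. Open, closed, and mixed networks of queues with different classes of customers. \emph{J. ACM} 22, 1975.
\bibitem[BKS06]{BKS06} N.~Bansal, T.~Kimbrel and M.~Sviridenko. Job shop scheduling with unit processing times. \emph{Math. Oper. Res.} 31, 2006.
\bibitem[BRS22]{BRS22} N.~Bansal, L.~Rohwedder and O.~Svensson. Flow time scheduling and prefix Beck--Fiala. \emph{STOC}, 2022.
\bibitem[FS02]{FS02} U.~Feige and C.~Scheideler. Improved bounds for acyclic job shop scheduling. \emph{Combinatorica} 22, 2002.
\bibitem[GFL26]{GFL26} S.~Guo, E.~X. Fang and J.~Lu. Vector balancing via directional total variation. arXiv:2609.11189, 2026.
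\bibitem[Hor74]{Hor74} W.~A. Horn. Some simple scheduling algorithms. \emph{Naval Res. Logist. Quart.} 21, 1974.
\bibitem[HS19]{HS19} D.~G. Harris and A.~Srinivasan. The Moser--Tardos framework with partial resampling. \emph{J. ACM} 66, 2019. arXiv:1406.5943.
\bibitem[Kel79]{Kel79} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.
\bibitem[KL99]{KL99} C.~Kipnis and C.~Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.
\bibitem[KL26]{KL26} S.~R. Karingula and S.~Lovett. An elementary proof of the Koml\'os conjecture. arXiv:2609.20979, 2026.
\bibitem[LMR94]{LMR94} F.~T. Leighton, B.~M. Maggs and S.~B. Rao. Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps. \emph{Combinatorica} 14, 1994.
\bibitem[MM82]{MM82} J.~McKenna and D.~Mitra. Integral representations and asymptotic expansions for closed Markovian queueing networks: normal usage. \emph{Bell System Tech. J.} 61, 1982.
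\bibitem[MR02]{MR02} M.~Molloy and B.~Reed. \emph{Graph Colouring and the Probabilistic Method}. Springer, 2002.
\bibitem[PW11]{PW11} B.~Peis and A.~Wiese. Universal packet routing with arbitrary bandwidths and transit times. \emph{IPCO}, 2011.
\bibitem[Rot13]{Rot13} T.~Rothvo\ss. A simpler proof for $O(\text{congestion}+\text{dilation})$ packet routing. \emph{IPCO}, 2013. arXiv:1206.3718.
\bibitem[Sch98]{Sch98} C.~Scheideler. \emph{Universal Routing Strategies for Interconnection Networks}. LNCS 1390, Springer, 1998.
\bibitem[SX17]{SX17} D.~Shah and Q.~Xie. Centralized congestion control and scheduling in a datacenter. arXiv:1710.02548, 2017.
\end{thebibliography}

\end{document}
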